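\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mean}{\mathsf m}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{$q$-Exponential Families as Kernel Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exponential families, Cauchy-Stieltjes kernel families, variance functions, $q$-Gaussian law}
\subjclass[2020]{60E10; 46L54; 39A13}

\begin{document}

\begin{abstract}
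Bryc proved that every non-degenerate compactly supported law generates a free exponential family, that this is a kernel family, and that its variance function and the mean of the law determine the law. Free exponential families are the case $q=0$ of the $q$-exponential families of Bryc and Ismail. We prove the theorem for all $-1<q<1$, using infinite products of Cauchy-Stieltjes kernels. For $0\le q<1$ we characterize all generating measures, including those with unbounded support or infinite variance, and find the maximal domain of means. We also obtain natural exponential families in the limit $q\to1$, and show that every positive analytic function, divided by a large constant, is locally a variance function.
\end{abstract}
\maketitle

\section{Introduction}

Several objects of classical probability are joined to their counterparts in free probability by a deformation which is classical at $q=1$ and free at $q=0$. The $q$-Gaussian laws \cite{BKS} are the best known example. For exponential families such a deformation was proposed by Bryc and Ismail \cite{BI}, who replaced the derivative with respect to the mean by a $q$-difference. (It is unrelated to the Tsallis families of the same name.) Their definition leaves open which measures generate a family. They treated quadratic variance functions, for which the densities are generating functions of Al-Salam--Chihara polynomials; related $q$-deformed generating functions appear in \cite{Ans}.

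The case $q=0$ was settled for compactly supported measures by Bryc \cite[Theorem 3.1]{Bryc}. Every non-degenerate such measure generates a free exponential family near its mean. This is the family with kernel $1/(1-\theta x)$, its variance function is analytic, and the variance function together with the mean determines the measure. Bryc and Hassairi \cite{BH} extended the theory to supports bounded on one side and computed the domain of means. Later work concerns iterated families \cite{BFH}, polynomial variance functions \cite{BFM}, and the effect of various convolutions; see the survey \cite{Fak}. All of this is about $q=0$, where the variance function is found by inverting one explicit function. For $q\ne0$ it has to solve an equation that couples its values at all the points $m,qm,q^2m,\dots$, and as far as we know only the quadratic case has been treated.

In this paper we prove Bryc's theorem for every $q\in(-1,1)$, with no regularity assumed of the variance function; see Theorem \ref{T2}. For $0\le q<1$ we prove a global version under necessary and sufficient conditions; see Theorem \ref{T1}. A measure generates a right-sided $q$-exponential family if and only if it is non-degenerate, has a mean, and has support bounded above. The family is unique, its maximal domain of means is identified, and an explicit series recovers the measure from the variance function. The most delicate point is uniqueness when the variance is infinite, which we derive from a weighted $L^1$ estimate.

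We then show that the families converge at rate $1-q$ to the natural exponential family of the same measure. Finally, we use the series to construct families with prescribed variance functions, including polynomials of every degree. This extends the Marchenko-Pastur approximation \cite[Theorem 4.1]{Bryc} to all $|q|<1$, with a rate in total variation.

\section{Products of Cauchy-Stieltjes Kernels}\label{S2}

A kernel family in the sense of Weso\l owski \cite{Wes} is obtained by multiplying a fixed measure by a kernel $k(x,\theta)$ and normalizing. Our parameter $\theta$ will be a sequence. In effect we repeat infinitely often the iteration of Cauchy-Stieltjes families that was studied in \cite{BFH}.

Throughout this section $\nu$ is a non-degenerate probability measure with
\begin{equation}\label{standing}
\int|x|\,\nu(dx)<\infty,\qquad \int x\,\nu(dx)=0,\qquad B:=\sup\supp\nu<\infty .
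\end{equation}
Thus $B>0$, and $\nu$ charges both open half-lines. We write $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$. For a probability measure $\mu$ with the same support as $\nu$ put
$$\beta(\mu)=B-1/G_\mu(B),\qquad\text{where } G_\mu(B)=\lim_{z\downarrow B}G_\mu(z)\in(0,\infty].$$

\begin{definition}
Let $\Theta$ be the set of sequences $\theta=(\theta_0,\theta_1,\dots)$ with $0\le\theta_n<1/B$ and $|\theta|:=\sum\theta_n<\infty$, with the $\ell^1$ metric. For $\theta\in\Theta$ and $x\le B$ let
$$k(x,\theta)=\prod_{n\ge0}\frac1{1-\theta_nx},\qquad M(\theta)=\int k(x,\theta)\nu(dx),$$
and let $P_\theta(dx)=k(x,\theta)\nu(dx)/M(\theta)$. The mean of $P_\theta$ is denoted by $\mean(\theta)$, and $S\theta=(\theta_1,\theta_2,\dots)$.
\end{definition}

The kernel is positive and non-decreasing in $x$, so it is bounded by $k(B,\theta)$. By dominated convergence, $M$ and $\mean$ are continuous on $\Theta$.

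We will often use Chebyshev's inequality in the following form. Multiplying a non-degenerate law by a non-decreasing density does not decrease the expectation of a non-decreasing function, and it increases that expectation if both functions are strictly increasing. In particular, $\mean$ is strictly increasing for the coordinatewise order on $\Theta$, and $\beta(P_\theta)\ge\beta(\nu)$. If $G_\nu(B)=\infty$, then $\beta(P_\theta)=B$ for all $\theta$. Otherwise $\theta\mapsto\beta(P_\theta)$ is continuous, again by dominated convergence, and
\begin{equation}\label{beta}
\beta(\nu)<\beta(P_\theta)<B\qquad\text{for }\theta\ne0 .
\end{equation}

Integrating $k(x,S\theta)=(1-\theta_0x)k(x,\theta)$ gives
\begin{equation}\label{M}
M(S\theta)=(1-\theta_0\mean(\theta))M(\theta).
\end{equation}
For $\theta_0=1/z$ this says $\mean(\theta)=z-1/G_{P_{S\theta}}(z)$. Write $(t,\theta')$ for the sequence $(t,\theta'_0,\theta'_1,\dots)$. Then, as in \cite{BH}, for each $\theta'\in\Theta$,
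\begin{equation}\label{step}
t\mapsto\mean(t,\theta')\ \text{ maps $[0,1/B)$ increasingly onto }[\mean(\theta'),\beta(P_{\theta'})).
\end{equation}

\subsection{Parameterization by the mean}
Fix $0\le q<1$, with the convention $0^0=1$. We call $\theta\in\Theta$ a \emph{chain} for $m\ge0$ if
\begin{equation}\label{chain}
\mean(S^n\theta)=q^nm\qquad\text{for all }n\ge0 .
\end{equation}
The only chain for $0$ is $\theta=0$. If $\theta$ is a chain for $m$, then $m<B$ and $S\theta$ is a chain for $qm$. Conversely, by \eqref{step}, a chain $\theta'$ for $qm$ extends to a chain $(t,\theta')$ for $m$ if and only if $m<\beta(P_{\theta'})$, and then $t$ is unique.

\begin{proposition}\label{P1}
\begin{enumerate}
\item Each $m\ge0$ has at most one chain $\theta(m)$. When it exists, we write $Q_m=P_{\theta(m)}$ and $\psi(m)=\theta_0(m)$, so that $\theta_n(m)=\psi(q^nm)$.
\item There is $m_+\in[\beta(\nu),B]$ such that every $m\in[0,m_+)$ has a chain and $m_+$ does not. It is the smallest positive solution of
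\begin{equation}\label{m+}
m=B-1/G_{Q_{qm}}(B).
\end{equation}
The map $m\mapsto\theta(m)$ is continuous on $[0,m_+)$, and $\psi(m)\to1/B$ as $m\uparrow m_+$.
\item If $G_\nu(B)=\infty$, then $m_+=B$. If $G_\nu(B)<\infty$ and $q>0$, then $\beta(\nu)<m_+<B$.
\end{enumerate}
\end{proposition}

The proof uses an a priori bound which does not involve $q$.

\begin{lemma}\label{L1}
There is a continuous increasing function $\rho:[0,B)\to[0,\infty)$ with $\rho(0)=0$ such that $|\theta|\le\rho(\mean(\theta))$ for all $\theta\in\Theta$.
\end{lemma}
\begin{proof}
For $s\ge0$ let $h_s(x)=e^{sx}$ if $x\ge0$ and $h_s(x)=1/(1-sx)$ if $x<0$. Let $\gamma(s)$ be the mean of the law proportional to $h_s\nu$. With $x^-=\max(-x,0)$ we have $(\log h_s)'(x)=s/(1+sx^-)$, which is strictly increasing in $s$. Hence $\gamma$ is strictly increasing. It is continuous, $\gamma(0)=0$, and $\gamma(s)\to B$ as $s\to\infty$. If $s=|\theta|$, then $\theta_n\le s$ for all $n$, so
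$$\frac{\partial}{\partial x}\log k(x,\theta)=\sum_n\frac{\theta_n}{1-\theta_nx}\ge\frac{s}{1+sx^-}.$$
Thus $k(\cdot,\theta)/h_s$ is non-decreasing and $\mean(\theta)\ge\gamma(s)$. Take $\rho=\gamma^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
\emph{Uniqueness.} For $q=0$ this is \eqref{step}, so let $q>0$ and $m>0$. The estimate below was suggested by the principle that maps which preserve order and integrals do not increase $L^1$ distances \cite{CT}.

Let $\theta,\theta'$ be chains for $m$. Their entries are positive by \eqref{step}. In this part, constants $C$ may depend on the two chains but not on $n$. Put $k_n=k(\cdot,S^n\theta)$ and $M_n=M(S^n\theta)$, define $k_n',M_n'$ likewise, and let
\begin{gather*}
d_n=\theta_n-\theta_n',\qquad D_n=\sup_{j\ge n}|d_j|,\qquad f_n(x)=x\,(k_n(x)-k_n'(x)),\\
e_n=\int f_n\,d\nu,\qquad N_n=\int|f_n|\,d\nu .
\end{gather*}
By dominated convergence, $N_n\to0$ and $M_n\to1$. So \eqref{M} gives $M_n=\prod_{j\ge n}(1-\theta_jq^jm)^{-1}$, where $\theta_jq^jm\le m/B<1$. Hence $|M_n-M_n'|\le CD_n$. Since $e_n=q^nm(M_n-M_n')$,
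\begin{equation}\label{e}
|e_n|+|e_{n+1}|\le Cq^nD_n .
\end{equation}
The identity $(1-\theta_nx)(k_n-k_n')=k_{n+1}-k_{n+1}'+d_nxk_n'$ gives
\begin{equation}\label{f}
f_n=\frac{f_{n+1}}{1-\theta_nx}+d_n\frac{x^2k_n'}{1-\theta_nx}.
\end{equation}
The coefficient of $d_n$ is non-negative. Its integral $J_n$ is finite because $\theta_n>0$, and $J_n\ge\int_{x>0}x^2\nu(dx)>0$. Integrating \eqref{f}, we get
$$d_nJ_n=e_n-e_{n+1}-\int\frac{\theta_nx}{1-\theta_nx}f_{n+1}\,d\nu ,$$
so by \eqref{e},
\begin{equation}\label{d}
|d_n|J_n\le\int\frac{\theta_n|x|}{1-\theta_nx}|f_{n+1}|\,d\nu+Cq^nD_n .
\end{equation}
Now take absolute values in \eqref{f}, integrate, and use \eqref{d}:
$$N_n\le\int\frac{1+\theta_n|x|}{1-\theta_nx}|f_{n+1}|\,d\nu+Cq^nD_n .$$
The fraction equals $1$ for $x\le0$, which is why no second moment is needed. On $[0,B]$ it is at most $1+C\theta_n$. So $N_n\le(1+C\theta_n)N_{n+1}+Cq^nD_n$. Since $\sum\theta_n<\infty$ and $N_n\to0$, iteration yields
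$$N_n\le C\sum_{j\ge n}q^jD_j\le Cq^nD_n .$$
By \eqref{d}, $|d_n|\le C(N_{n+1}+q^nD_n)\le Cq^nD_n$ for all $n$, and therefore $D_n\le Cq^nD_n$. Thus $D_n=0$ for large $n$. The finitely many remaining coordinates agree by \eqref{step}.

\emph{Existence and continuity for $m<\beta(\nu)$.} Fix $0<b<\beta(\nu)$ and let $\tau<1/B$ solve $\mean(\tau,0,0,\dots)=b$. The set
$$K=\{\theta\in\Theta:\ \theta_n\le\tau\text{ and }|S^n\theta|\le\rho(q^nb)\text{ for all }n\}$$
is compact in $\ell^1$. By monotonicity of $\mean$ and Lemma \ref{L1}, it contains every $\theta$ such that $\mean(S^n\theta)\le q^nb$ for all $n$.

Let $m\le b$ and $N\ge0$. Set $\theta_n=0$ for $n>N$, and choose $\theta_N,\dots,\theta_0$ in turn so that \eqref{chain} holds for $n\le N$. This is possible by \eqref{step}, as $\beta(P_{\theta'})\ge\beta(\nu)>m$ for all $\theta'$. The sequence so obtained lies in $K$, and every limit point as $N\to\infty$ is a chain for $m$. The map $m\mapsto\theta(m)$ from $[0,b]$ to $K$ has a closed graph by uniqueness, so it is continuous.

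\emph{The maximal interval.} Let $m_+$ be the supremum of those $b$ for which every $m\in[0,b)$ has a chain. Then $\beta(\nu)\le m_+\le B$. Suppose that $0<m\le m_+$ and that $\theta(\cdot)$ is continuous at $qm$. Let $m_j\to m$, with $m_j<m_+$ and $\psi(m_j)\to\tau\in[0,1/B]$. There are two cases.
\begin{itemize}
\item[(a)] If $\tau<1/B$, then $(\tau,\theta(qm))$ is a chain for $m$.
\item[(b)] If $\tau=1/B$, then by monotonicity $\mean(t,\theta(qm))\le m$ for all $t<1/B$. So $\beta(Q_{qm})\le m$, and $m$ has no chain.
\end{itemize}
For $m<m_+$ only (a) is possible, so $\tau=\psi(m)$ and $\theta(\cdot)$ is continuous at $m$. Induction on the least $n$ with $q^nm<\beta(\nu)$ gives continuity on $[0,m_+)$.

Since $qm_+<m_+$, the function $m\mapsto\beta(Q_{qm})-m$ is defined and continuous on a neighborhood of $(0,m_+]$. It is positive exactly where a chain exists. By the definition of $m_+$, its first zero is $m_+$. In particular $m_+$ has no chain, so at $m=m_+$ only (b) is possible, and $\psi(m)\to1/B$ as $m\uparrow m_+$. The last assertion of the proposition follows from \eqref{m+} and \eqref{beta}.
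\end{proof}

\section{Relation to $q$-exponential families}

The following is \cite[Definition 3.1]{BI}, except that we do not assume compact support and we allow one-sided intervals.

\begin{definition}\label{D}
Let $-1<q<1$. Let $I$ be an open interval with $0\in I$ and $qI\subset I$, or, if $q\ge0$, an interval $[0,b)$ with $b>0$. Let $V:I\setminus\{0\}\to(0,\infty)$ be any function, $\nu$ a probability measure on $\RR$, and $w:I\times\supp\nu\to[0,\infty)$. The measures $W_m(dx)=w(m,x)\nu(dx)$, $m\in I$, form a \emph{$q$-exponential family with variance function $V$ generated by $\nu$} if they are probability measures and, for every $x\in\supp\nu$, we have $\lim_{m\to0}w(m,x)=w(0,x)=1$ and
\begin{equation}\label{qeq}
\frac{w(m,x)-w(qm,x)}{(1-q)m}=\frac{x-m}{V(m)}\,w(m,x),\qquad m\ne0 .
\end{equation}
\end{definition}

For $q=0$ this means $w(m,x)=V(m)/(V(m)+m(m-x))$, which is the density in a free exponential family. Families centered at a general point $m_0$, as in \cite{Bryc}, are obtained by translating $x$ and $m$. Left-sided families are obtained by reflection.

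Given $V$, put $a(0)=0$ and, for $m\ne0$,
$$a(m)=\frac{(1-q)m}{V(m)},\qquad z(m)=m+\frac{V(m)}{(1-q)m}.$$
With $\ell_n(m,x)=1-a(q^nm)(x-q^nm)$, define
\begin{equation}\label{wH}
w_V(m,x)=\prod_{n\ge0}\frac1{\ell_n(m,x)},\qquad
H_V(m)=\sum_{n\ge0}a(q^nm)\prod_{j>n}\ell_j(m,z(m)).
\end{equation}
Both expressions depend only on $V$ and $q$. For $q=0$ we have $H_V(m)=m/V(m)$. For $q\ne0$ the factors in $H_V$ are
\begin{equation}\label{ell}
\ell_j(m,z(m))=1-q^j\,\frac{V(m)+(1-q)(1-q^j)m^2}{V(q^jm)} .
\end{equation}

The next two theorems are the main results of the paper.

\begin{theorem}\label{T1}
Let $0\le q<1$. A probability measure $\nu$ generates a $q$-exponential family on some interval $[0,b)$ if and only if it is non-degenerate and satisfies \eqref{standing}. In that case the following hold.
\begin{enumerate}
\item The kernel family $\{Q_m:0\le m<m_+\}$ of Proposition \ref{P1} is a $q$-exponential family. Every $q$-exponential family generated by $\nu$ on an interval $[0,b)$ is a restriction of it; in particular $b\le m_+$.
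\item Its variance function is continuous on $(0,m_+)$, and
\begin{equation}\label{V}
V(m)=\int(x-m)^2Q_m(dx)=(1-q)m\left(\frac1{\psi(m)}-m\right).
\end{equation}
\item The function $z(m)=1/\psi(m)$ maps $(0,m_+)$ onto $(B,\infty)$, and
\begin{equation}\label{inv}
G_\nu\left(m+\frac{V(m)}{(1-q)m}\right)=H_V(m).
\end{equation}
The restriction of $V$ to any interval $(0,\delta)$ determines $\nu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $-1<q<1$. A probability measure $\nu$ generates a $q$-exponential family on some open interval $I\ni0$ if and only if it is non-degenerate, compactly supported, and has mean $0$. In that case the following hold.
\begin{enumerate}
\item Any two such families agree wherever both are defined.
\item The variance function, extended by $V(0)=\int x^2\nu(dx)$, is real-analytic and strictly positive on all of $I$. Formula \eqref{inv} holds on $I\setminus\{0\}$, and $V$ determines $\nu$.
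\item There is a function $\varphi$, analytic near $0$, with $\varphi(0)=0$ and $\varphi'(0)=q$, such that near $m=0$ the family is the parameterization by the mean of the kernel family of $\nu$ with the kernel
\begin{equation}\label{kernel}
\prod_{n\ge0}\frac1{1-\varphi^{\circ n}(t)\,x},\qquad t\in\RR\text{ near }0 .
\end{equation}
Here $\varphi^{\circ n}$ is the $n$-th iterate of $\varphi$.
\end{enumerate}
\end{theorem}

We begin with two lemmas. For compactly supported measures, the formulas for the mean and the variance in the first one are in \cite[Section 3]{BI}.

\begin{lemma}\label{L2}
In any $q$-exponential family, $\nu$ is non-degenerate, and on $\supp\nu$ we have $\ell_n(m,\cdot)>0$ and $w(m,\cdot)=w_V(m,\cdot)>0$. The support of $\nu$ lies in $(-\infty,z(m))$ if $m>0$, and in $(z(m),\infty)$ if $m<0$. The mean of $W_m$ is $m$ for all $m\in I$, and its variance is $V(m)$ for $m\ne0$.
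\end{lemma}
\begin{proof}
Equation \eqref{qeq} says that $w(qm,x)=\ell_0(m,x)w(m,x)$. If $w(m,x)=0$, then $w(q^nm,x)=0$ for all $n$, contrary to $w(q^nm,x)\to1$. So $w$ and all $\ell_n$ are positive on the support, and iteration gives $w=w_V$. The claim about the support follows from $\ell_0(m,x)=a(m)(z(m)-x)$. Integrating \eqref{qeq} shows that $W_m$ has mean $m$ for $m\ne0$. In particular, $\nu$ is not a point mass.

By Scheff\'e's lemma, $W_m\to\nu$ in total variation as $m\to0$. If $I$ is open, the support is compact, so $\nu$ has mean $0$. If $I=[0,b)$, let $B=\max\supp\nu$. Fatou's lemma gives $\int(B-x)\nu(dx)\le\lim_{m\downarrow0}(B-m)$, so $x$ is integrable. The product formula gives $w(m,x)\le w(m,B)$, and $w(m,B)\to1$. So $\nu$ has mean $0$ by dominated convergence.

Finally, multiply \eqref{qeq} by $x-m$ and integrate. The left-hand side gives $1$, so the variance of $W_m$ is $V(m)$.
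\end{proof}

\begin{lemma}\label{L3}
Fix $V$ and $m\ne0$ with $\sum_n|a(q^nm)|<\infty$. Let $\mu$ be a finite positive measure on whose support all $\ell_n(m,\cdot)$ are positive. Suppose that the functions $w_n=w_V(q^nm,\cdot)$ are $\mu$-integrable and converge to $1$ in $L^1(\mu)$. Then, with $c_n=\int w_n\,d\mu$,
$$G_\mu(z(m))=\sum_{n\ge0}c_n\,a(q^nm)\prod_{j>n}\ell_j(m,z(m)).$$
\end{lemma}
\begin{proof}
Let $z=z(m)$. As $\ell_0(m,z)=0$, the point $z$ is outside the support, and $1/(z-x)$ is bounded on the support. Put $g_n=\int w_n(x)(z-x)^{-1}\mu(dx)$. Since $w_{n+1}=\ell_nw_n$ and $\ell_n(m,x)=\ell_n(m,z)+a(q^nm)(z-x)$, we have
$$g_{n+1}=c_na(q^nm)+\ell_n(m,z)g_n .$$
For $n=0$ the last term vanishes. Therefore
$$g_{N+1}=\sum_{n=0}^Nc_na(q^nm)\prod_{j=n+1}^N\ell_j(m,z).$$
Now let $N\to\infty$. The products are uniformly bounded and converge, because $\sum_j|\ell_j(m,z)-1|<\infty$, while $g_{N+1}\to G_\mu(z)$.
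\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The conditions on $\nu$ are necessary by Lemma \ref{L2}. Assume them, and let $w(m,x)=k(x,\theta(m))/M(\theta(m))$ for $0\le m<m_+$. By Proposition \ref{P1}, $w(m,x)\to1$ as $m\to0$. For $m>0$ we have $0<\psi(m)<1/B<1/m$, and \eqref{M} gives
$$\frac{w(qm,x)}{w(m,x)}=\frac{1-\psi(m)x}{1-\psi(m)m}=1-\frac{\psi(m)}{1-\psi(m)m}(x-m).$$
This is \eqref{qeq} with $V$ equal to the last expression in \eqref{V}. That function is continuous, and it is the variance of $Q_m$ by Lemma \ref{L2}.

Conversely, let $\{W_m\}$ be any $q$-exponential family generated by $\nu$ on $[0,b)$, and let $0<m<b$. Using its own variance function, put $\theta_n=1/z(q^nm)$, or $\theta_n=0$ if $q^nm=0$. By Lemma \ref{L2}, $0\le\theta_n<1/B$. Also $\ell_n(m,x)=(1-\theta_nx)/(1-\theta_nq^nm)$. If $y<0$ is a point of the support, then
$$\prod_n(1+\theta_n|y|)\le\prod_n\frac{1-\theta_ny}{1-\theta_nB}=\frac{w(m,B)}{w(m,y)}<\infty .$$
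So $\theta\in\Theta$ and $W_{q^nm}=P_{S^n\theta}$ for all $n$. Thus $\theta$ is a chain for $m$. Proposition \ref{P1} now gives $W_m=Q_m$ and, as $m_+$ has no chain, $b\le m_+$.

The function $z=1/\psi$ is continuous and exceeds $B$ on $(0,m_+)$. It tends to $\infty$ at $0$ and to $B$ at $m_+$. Formula \eqref{inv} is Lemma \ref{L3} with $c_n=1$; the lemma applies because $a(q^nm)=\theta_n/(1-\theta_nq^nm)$ is summable. Hence the values of $V$ on $(0,\delta)$ determine $G_\nu$ on a half-line. By analytic continuation and Stieltjes inversion they determine $\nu$.
\end{proof}

For negative $q$ the points $q^nm$ alternate in sign, and the monotonicity used in Section \ref{S2} is lost. We use a fixed point argument instead, which also yields analyticity.

\begin{proof}[Proof of Theorem \ref{T2}]
The conditions on $\nu$ are necessary by Lemma \ref{L2}. Assume them, and let $\sigma^2$ be the variance of $\nu$. Let $E$ be either the interval $(-r,r)$ or the complex disc $|m|<r$. Let $\calB_E$ be the set of all functions $V:E\to\CC$ with $\|V-\sigma^2\|\le\sigma^2/2$, in the supremum norm. For $V\in\calB_E$ define
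$$(\Phi V)(m)=\frac{\int(x-m)(x-qm)\,w_V(m,x)\,\nu(dx)}{\int w_V(m,x)\,\nu(dx)} .$$
In the next estimates $r$ is small and $C$ depends only on $\nu$ and $q$. On $E\times\supp\nu$ we have $|\ell_n-1|\le Cr|q|^n$, and replacing $V$ by $U\in\calB_E$ changes $\ell_n$ by at most $Cr|q|^n\|V-U\|$. Hence $|w_V-1|\le Cr$ and $|w_V-w_U|\le Cr\|V-U\|$. It follows that
$$\|\Phi V-\sigma^2\|\le Cr,\qquad\|\Phi V-\Phi U\|\le Cr\|V-U\| .$$
So for all small $r$, the map $\Phi$ is a contraction of the complete space $\calB_E$.

\emph{Existence.} Take $E$ to be the disc. The iterates of the constant $\sigma^2$ are holomorphic and real on the real axis, hence so is the fixed point $V$. Put
$$c(m)=\int w_V(m,x)\nu(dx),\qquad e(m)=\int(x-m)w_V(m,x)\nu(dx).$$
From $w_V(qm,x)=(1-a(m)(x-m))w_V(m,x)$ and $\Phi V=V$ we get
\begin{align*}
e(qm)&=e(m)+(1-q)m\,c(m)-a(m)V(m)c(m)=e(m),\\
c(qm)&=c(m)-a(m)e(m).
\end{align*}
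By continuity at $0$, the first line gives $e\equiv e(0)=0$, and then the second gives $c\equiv c(0)=1$. For real $m$ the function $w_V(m,\cdot)$ is positive on the support. So the measures $w_V(m,x)\nu(dx)$, $-r<m<r$, form a $q$-exponential family.

\emph{Uniqueness and analyticity.} Consider any family generated by $\nu$ on an open interval $I$, with density $w$ and variance function $U$, and set $U(0)=\sigma^2$. By Lemma \ref{L2}, $w=w_U$ and
$$U(m)=\int(x-m)(x-qm)W_m(dx),$$
which tends to $\sigma^2$ as $m\to0$. Thus, for small $r$, the restriction of $U$ to $E=(-r,r)$ is a fixed point of $\Phi$ in $\calB_E$. Therefore $U=V$ on $(-r,r)$.

For any $m\in I\setminus\{0\}$, the number $(1-q)m/U(m)$ is a zero of
$$t\mapsto F(m,t)=\int\frac{x-m}{1-t(x-m)}\,w(qm,x)\,\nu(dx),$$
considered on the open interval of those $t$ for which the denominator is positive on $\supp\nu$. On this interval $\partial F/\partial t>0$. Hence $w(qm,\cdot)$ determines $U(m)$ and $w(m,\cdot)$. Moreover, if $U$ is analytic at all the points $q^nm$, $n\ge1$, then $F$ is analytic near the zero in question, and $U$ is analytic at $m$ by the implicit function theorem. Induction on the least $n$ with $|q^nm|<r$ proves uniqueness and analyticity on all of $I$.

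Formula \eqref{inv} again follows from Lemma \ref{L3}. It determines $G_\nu$ for all large real arguments, and so it determines $\nu$.

\emph{The kernel.} The function
$$\psi(m)=\frac1{z(m)}=\frac{(1-q)m}{V(m)+(1-q)m^2}$$
is analytic and invertible near $0$. Let $\varphi(t)=\psi(q\psi^{-1}(t))$. For $t=\psi(m)$ we have $\varphi^{\circ n}(t)=\psi(q^nm)$, so $w_V(m,\cdot)$ is a constant multiple of \eqref{kernel}.
\end{proof}

\begin{remark}
For $q=0$ we have $\varphi\equiv0$, the kernel \eqref{kernel} is $1/(1-tx)$, and Theorem \ref{T2} gives \cite[Theorem 3.1]{Bryc}. For $q\ne0$ the function $\varphi$ depends on $\nu$. If $q\ge0$, the largest interval $I$ in Theorem \ref{T2} is found by applying Theorem \ref{T1} to $\nu$ and to its reflection.
\end{remark}

\begin{remark}
For $q=0$, Theorem \ref{T1} recovers the description of one-sided families in \cite{BH} for measures with a finite mean, including $m_+=\beta(\nu)$. By Proposition \ref{P1}, the domain of means is strictly larger for $q>0$, unless it already reaches $B$. Bryc and Hassairi also treat measures with mean $-\infty$, which have a pseudo-variance function but no variance function. Such measures fall outside Definition \ref{D}, and we add nothing about them. For unbounded support and $q>0$ we claim only continuity of $V$.
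\end{remark}

\subsection{Recognizing variance functions}
Formula \eqref{inv} characterizes the generating measure, so it can be used to construct families. Write $(y;q)_n=\prod_{j=0}^{n-1}(1-yq^j)$ for $0\le n\le\infty$. We recall Euler's identities \cite[Section 1.3]{GR},
$$\sum_{n\ge0}\frac{y^n}{(q;q)_n}=\frac1{(y;q)_\infty}\quad(|y|<1),\qquad
\sum_{p\ge0}\frac{(-1)^pq^{p(p-1)/2}y^p}{(q;q)_p}=(y;q)_\infty .$$
The first one gives
\begin{equation}\label{Euler}
\sum_{n\ge0}q^{n(p+1)}(q^{n+1};q)_\infty=(q;q)_p,\qquad p=0,1,2,\dots
\end{equation}

\begin{proposition}\label{P2}
Let $-1<q<1$, let $V$ be real-analytic near $0$ with $V(0)>0$, and let $\nu$ be a finite positive measure with compact support. The following are equivalent.
\begin{enumerate}
\item $\nu$ is a probability measure and generates a $q$-exponential family with variance function $V$ in a neighborhood of $0$.
\item Formula \eqref{inv} holds for all small real $m\ne0$.
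\end{enumerate}
\end{proposition}
\begin{proof}
The first condition implies the second by Theorem \ref{T2}. Assume the second. For small $m$, the function $w_V(m,\cdot)$ is positive on the support and solves \eqref{qeq}, and $c(m)=\int w_V(m,x)\nu(dx)$ is analytic. We have to show that $c\equiv1$. If not, then $c(m)-1=\gamma m^p(1+o(1))$ for some $\gamma\ne0$ and $p\ge0$. Lemma \ref{L3} and \eqref{inv} give
$$\sum_{n\ge0}(c(q^nm)-1)\,a(q^nm)\prod_{j>n}\ell_j(m,z(m))=0 .$$
Divide by $m^{p+1}$ and let $m\to0$. By \eqref{ell}, the $n$-th term is uniformly $O(|q|^n)$, and the product in it tends to $(q^{n+1};q)_\infty$. By \eqref{Euler}, the limit of the sum is $\gamma(1-q)(q;q)_p/V(0)\ne0$. This is a contradiction.
\end{proof}

\begin{remark}\label{R-not}
The necessary condition $V''(0)\ge-2$, found in \cite{Bryc} for $q=0$, holds for all $|q|<1$. Indeed, by \eqref{qeq} the moments $\mu_n(m)$ of $W_m$ satisfy
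$$\mu_{n+1}(m)=m\mu_n(m)+V(m)\frac{\mu_n(m)-\mu_n(qm)}{(1-q)m}.$$
After a dilation, which does not change $V''(0)$, we have $V(m)=1+v_1m+v_2m^2+\cdots$. Then $\mu_3(0)=v_1$ and $\mu_4(0)=1+v_1^2+(1+q)(1+v_2)$. Hence
$$0\le\int(x^2-v_1x-1)^2\nu(dx)=(1+q)(1+v_2).$$
\end{remark}

\subsection{The limit $q\to1$}
Let $\nu$ be as in Section \ref{S2}. Its natural exponential family contains the laws $E_s(dx)=e^{sx-\kappa(s)}\nu(dx)$, $s>0$, where $\kappa(s)=\log\int e^{sx}\nu(dx)$. They have mean $\kappa'(s)$ and variance $\kappa''(s)>0$, and $\kappa'$ maps $(0,\infty)$ onto $(0,B)$. We now show the dependence on $q$ in the notation.

\begin{theorem}\label{T3}
Let $0<m<B$, and let $s_m$ solve $\kappa'(s_m)=m$. For all $q$ close enough to $1$ we have $m<m_+(q)$, and
$$\|Q_m^{(q)}-E_{s_m}\|_{TV}+|V_q(m)-\kappa''(s_m)|\le C(1-q),$$
where $C$ depends only on $\nu$ and $m$.
\end{theorem}
\begin{proof}
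All constants below depend only on $\nu$ and $m$. Let $0<t\le m$ with $t<m_+(q)$, and let $\theta=\theta(t)$. By Lemma \ref{L1}, $|\theta|\le\rho(m)$. Since $\theta_nq^nt\le m/B$, we get
$$M(\theta)=\prod_n(1-\theta_nq^nt)^{-1}\le\exp\left(\frac{m\rho(m)}{1-m/B}\right).$$
For $x<0$ we have $k(x,\theta)\ge e^{\rho(m)x}$. Hence
$$V_q(t)\ge M(\theta)^{-1}\int_{x<0}x^2e^{\rho(m)x}\nu(dx)\ge c>0,$$
and \eqref{V} gives $\psi(t)\le(1-q)m/c$. For $q$ close to $1$ this is less than $1/(2B)$. As $\psi(t)\to1/B$ when $t\uparrow m_+(q)$, we must have $m<m_+(q)$.

Now let $\theta=\theta(m)$ and $s=|\theta|$. We have shown that $\max_n\theta_n\le C(1-q)$. Since $\mean$ is continuous at $0$ and $\mean(\theta)=m$, there is a constant $s_*>0$ with $s_*\le s\le\rho(m)$. For $q$ close to $1$ we have $\theta_n\le s_*/4$, so by concavity
$$\log(1+\theta_ny)\ge\frac{4\theta_n}{s_*}\log(1+s_*y/4),\qquad y\ge0.$$
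Thus $k(x,\theta)\le(1+s_*|x|/4)^{-4}$ for $x\le0$. On $[0,B]$ we have $k(x,\theta)\le e^{2sB}$.

The inequality $0\le-\log(1-u)-u\le u^2$, valid for $u\le1/2$, gives $0\le\log k(x,\theta)-sx\le C(1-q)x^2$. Therefore
$$0\le k(x,\theta)-e^{sx}\le C(1-q)x^2k(x,\theta)\le\frac{C(1-q)}{1+x^2},\qquad x\le B .$$
Since $\int e^{sx}\nu(dx)\ge1$, the laws $Q_m^{(q)}$ and $E_s$ differ by $O(1-q)$ in total variation, in mean and in variance. In particular $\kappa'(s)=m+O(1-q)$. As $s$ stays in a compact subset of $(0,\infty)$, this gives $s=s_m+O(1-q)$. On such sets $E_s$ and $\kappa''(s)$ are Lipschitz in $s$, and the result follows.
\end{proof}

\section{$q$-Gaussian Approximation}

Let $-1<q<1$. The $q$-Gaussian law of variance $1-q$ has a density $f$ supported on $[-2,2]$ and given, for $0\le t\le\pi$, by
\begin{equation}\label{theta}
\begin{split}
f(2\cos t)&=\frac{\sin t}{\pi}\prod_{n\ge1}(1-q^n)\,|1-q^ne^{2it}|^2\\
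&=\frac1\pi\sum_{p\ge0}(-1)^pq^{p(p+1)/2}\sin((2p+1)t).
\end{split}
\end{equation}
The second equality is Jacobi's triple product identity; see \cite{GR,ABBL}. This law generates the $q$-exponential family with $V\equiv1-q$ (see \cite[Theorem 3.2]{BI}), whose members are
$$\pi_m(dx)=\frac{f(x)\,dx}{\prod_{n\ge0}(1-q^nmx+q^{2n}m^2)},\qquad|m|<1 .$$
For $q=0$ and $m\ne0$ these are affine images of Marchenko-Pastur laws.

For $q=0$, \cite[Theorem 4.1]{Bryc} gives weak convergence to $\pi_m$ for small $m$, under the assumption that $V$ is a variance function. The next theorem holds for all $|q|<1$ and does not need this assumption. It covers all $|m|<1$ and gives a rate in total variation. At $q=0$, its existence statement is a form of the superconvergence theorem of Bercovici and Voiculescu \cite{BV}, whose use for variance functions was pointed out in \cite{BFM}.

\begin{theorem}\label{T4}
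Let $V$ be any real-analytic function near $0$ with $V(0)>0$. Let $0<r<1$ and $c_\la=\sqrt{(1-q)\la/V(0)}$. There are constants $\la_0$ and $C$ such that for $\la\ge\la_0$, the function $V/\la$ is the variance function of a $q$-exponential family on $(-r/c_\la,r/c_\la)$, generated by an absolutely continuous measure. If the law of $Y_\la$ is the member of this family with mean $m/c_\la$, where $|m|<r$, then
$$\|\calL(c_\la Y_\la)-\pi_m\|_{TV}\le C/\sqrt\la .$$
\end{theorem}

\begin{proof}
Let $\calA_R$ be the real Banach algebra of bounded holomorphic functions on the disc $|u|<R$ that are real on the real axis. By \eqref{qeq}, the dilation $x\mapsto c_\la x$ changes the variance function $V/\la$ into
$$U(m)=(1-q)\frac{V(m/c_\la)}{V(0)}=(1-q)(1+m\eta(m)).$$
For large $\la$ we have $\eta\in\calA_3$, with norm $\eps=O(\la^{-1/2})$. It suffices to construct, for small $\eps$, a family on $(-r,r)$ with variance function $U$ which is within $O(\eps)$ of $\{\pi_m\}$. For $U$ we have
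$$a(m)=\frac m{1+m\eta(m)},\qquad z(m)=m+\frac1m+\eta(m).$$

\emph{Step 1: a change of variable.} We seek $g\in\calA_2$ and $\alpha,\gamma\in\RR$ with
\begin{equation}\label{Jouk}
z(ug(u))=\alpha+\gamma(u+1/u).
\end{equation}
This is the equation $F(\eta,g,\alpha,\gamma)=0$, where
$$F(\eta,g,\alpha,\gamma)(u)=u^2g(u)+\frac1{g(u)}+u\,\eta(ug(u))-\alpha u-\gamma(1+u^2).$$
If $\|g-1\|<1/4$, then $|ug(u)|<5/2$. So by Cauchy's estimates $F$ is a $C^1$ map from a neighborhood of $(0,1,0,1)$ in $\calA_3\times\calA_2\times\RR^2$ to $\calA_2$. It vanishes at $(0,1,0,1)$, where its derivative in $(g,\alpha,\gamma)$ is
$$(\dot g,\dot\alpha,\dot\gamma)\mapsto(u^2-1)\dot g-\dot\alpha u-\dot\gamma(1+u^2).$$
This is an isomorphism onto $\calA_2$: the values at $u=\pm1$ determine $\dot\alpha$ and $\dot\gamma$, and division by $u^2-1$ then gives $\dot g\in\calA_2$. The implicit function theorem yields a solution of \eqref{Jouk} with $(g,\alpha,\gamma)=(1,0,1)+O(\eps)$.

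\emph{Step 2: the series $H_U$.} For $\eta=0$, the factor \eqref{ell} equals $(1-q^j)(1-q^jm^2)$. Euler's second identity and \eqref{Euler} give
\begin{equation}\label{H0}
\begin{split}
H_{1-q}(m)&=m\sum_{n\ge0}q^n(q^{n+1};q)_\infty(q^{n+1}m^2;q)_\infty\\
&=\sum_{p\ge0}(-1)^pq^{p(p+1)/2}m^{2p+1}.
\end{split}
\end{equation}
(This is the series for the Cauchy-Stieltjes transform of the $q$-Gaussian law used in \cite{ABBL}.) For small $\eps$, uniformly on the disc $|m|<3$, both $a(q^jm)$ and the factor \eqref{ell} differ by $O(\eps|q|^j)$ from their values at $\eta=0$. They are bounded by $C|q|^j$ and $1+C|q|^j$ respectively. Hence $H_U=H_{1-q}+O(\eps)$ in $\calA_3$, and
$$H_U(ug(u))=\sum_{n\ge1}h_nu^n$$
equals $H_{1-q}(u)+O(\eps)$ in $\calA_2$. So the real numbers $h_n$ differ from the coefficients in \eqref{H0} by $O(\eps2^{-n})$.

\emph{Step 3: the generating measure.} Define $\tilde f$ on $[\alpha-2\gamma,\alpha+2\gamma]$ by
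$$\tilde f(\alpha+2\gamma\cos t)=\frac1\pi\sum_{n\ge1}h_n\sin nt,\qquad0\le t\le\pi,$$
and let $\tilde f=0$ elsewhere. Since $|\sin nt|\le n\sin t$, comparison with \eqref{theta} gives
\begin{equation}\label{close}
\tilde f(\alpha+2\gamma\cos t)=f(2\cos t)+O(\eps)\sin t .
\end{equation}
The product in \eqref{theta} is at least $\prod_{n\ge1}(1-|q|^n)^3>0$. So for small $\eps$ the measure $\nu(dx)=\tilde f(x)dx$ is positive. For real $u$ with $0<|u|<1$ we have $\sin t/(u+1/u-2\cos t)=\sum_{n\ge1}u^n\sin nt$, and therefore
\begin{align*}
G_\nu(\alpha+\gamma(u+1/u))&=\frac2\pi\int_0^\pi\Big(\sum_nh_n\sin nt\Big)\Big(\sum_nu^n\sin nt\Big)dt\\
&=H_U(ug(u)).
\end{align*}
By \eqref{Jouk}, this is \eqref{inv} for all small real $m=ug(u)\ne0$. By Proposition \ref{P2}, $\nu$ is a probability measure and $\int w_U(m,x)\nu(dx)=1$ for small $m$.

\emph{Step 4: the range of means and the rate.} Let $\delta=(1-r)^2/2$. For $|m|\le r$ and $|x|\le2+\delta$ we have $1-q^nmx+q^{2n}m^2\ge\delta$ and
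$$\ell_n(m,x)=1-q^nmx+q^{2n}m^2+O(\eps|q|^n).$$
For small $\eps$ the support of $\nu$ lies in $[-2-\delta,2+\delta]$. On this interval $w_U(m,\cdot)$ is positive and equals $w_{1-q}(m,\cdot)+O(\eps)$, uniformly in $|m|\le r$. The function $m\mapsto\int w_U(m,x)\nu(dx)$ is real-analytic on $(-r,r)$, so it equals $1$ throughout. Thus the family is defined on $(-r,r)$.

Finally, $f$ has compact support and bounded variation, so \eqref{close} implies $\int|\tilde f-f|\,dx=O(\eps)$. Hence
$$\int|w_U(m,x)\tilde f(x)-w_{1-q}(m,x)f(x)|\,dx=O(\eps)$$
uniformly in $|m|<r$.
\end{proof}

By Remark \ref{R-not}, the restriction to large $\la$ cannot be dropped. The function $U$ in the proof, after one more dilation, gives the following.

\begin{corollary}
Let $-1<q<1$, and let $P$ be a real polynomial with $P(0)>0$. For all small $\eps>0$, the function $m\mapsto P(\eps m)$ is the variance function of a $q$-exponential family in a neighborhood of $0$. In particular, there are polynomial variance functions of every degree.
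\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ans}
M.~Anshelevich.
\newblock Appell polynomials and their relatives.
\newblock {\em Int. Math. Res. Not.}, 2004(65):3469--3531, 2004.
\newblock arXiv:math/0311043.

\bibitem{ABBL}
M.~Anshelevich, S.~T. Belinschi, M.~Bo\.zejko, and F.~Lehner.
\newblock Free infinite divisibility for $q$-Gaussians.
\newblock {\em Math. Res. Lett.}, 17:905--916, 2010.
\newblock arXiv:1003.0935.

\bibitem{BV}
H.~Bercovici and D.~Voiculescu.
\newblock Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables.
\newblock {\em Probab. Theory Related Fields}, 103:215--222, 1995.

\bibitem{BKS}
M.~Bo\.zejko, B.~K\"ummerer, and R.~Speicher.
\newblock $q$-Gaussian processes: non-commutative and classical aspects.
\newblock {\em Comm. Math. Phys.}, 185:129--154, 1997.

\bibitem{Bryc}
W.~Bryc.
\newblock Free exponential families as kernel families.
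\newblock {\em Demonstratio Math.}, 42(3):657--672, 2009.
\newblock arXiv:math/0601273.

\bibitem{BFH}
W.~Bryc, R.~Fakhfakh, and A.~Hassairi.
\newblock On Cauchy-Stieltjes kernel families.
\newblock {\em J. Multivariate Anal.}, 124:295--312, 2014.
\newblock arXiv:1210.2674.

\bibitem{BFM}
W.~Bryc, R.~Fakhfakh, and W.~M{\l}otkowski.
\newblock Cauchy-Stieltjes families with polynomial variance functions and generalized orthogonality.
\newblock {\em Probab. Math. Statist.}, 39:237--258, 2019.
\newblock arXiv:1708.05343.

\bibitem{BH}
W.~Bryc and A.~Hassairi.
\newblock One-sided Cauchy-Stieltjes kernel families.
\newblock {\em J. Theoret. Probab.}, 24:577--594, 2011.
\newblock arXiv:0906.4073.

\bibitem{BI}
W.~Bryc and M.~E.~H. Ismail.
\newblock Approximation operators, exponential, $q$-exponential, and free exponential families.
\newblock Preprint, arXiv:math/0512224, 2005.

\bibitem{CT}
M.~G. Crandall and L.~Tartar.
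\newblock Some relations between nonexpansive and order preserving mappings.
\newblock {\em Proc. Amer. Math. Soc.}, 78:385--390, 1980.

\bibitem{Fak}
R.~Fakhfakh.
\newblock A survey on the effects of free and boolean convolutions on Cauchy-Stieltjes kernel families.
\newblock {\em Probab. Surv.}, 19:404--449, 2022.

\bibitem{GR}
G.~Gasper and M.~Rahman.
\newblock {\em Basic hypergeometric series}.
\newblock Cambridge University Press, second edition, 2004.

\bibitem{Wes}
J.~Weso{\l}owski.
\newblock Kernel families.
\newblock Unpublished manuscript, 1999. Cited after \cite{Bryc}.

\end{thebibliography}
\end{document}
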